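# Recognizing the Hasse graphs of permutations is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hasse graph $G_\pi$ of a permutation $\pi$ is the undirected cover graph of the points $(i,\pi(i))$, ordered coordinatewise. Bousquet-Mélou and Butler asked which unlabelled graphs arise in this way. We prove that this decision problem is NP-complete, even for bipartite graphs of bounded degree and arbitrarily large girth. Equivalently, it is NP-complete to recognize the cover graphs of orders of dimension at most two. The proof encodes a drawing by marking angles of a plane graph, and uses forced crossings to impose disjunctions on the marks.

## 1. Introduction

Plot a permutation $\pi\in\mathcal S_n$ as the set of points $(i,\pi(i))$, and write $u<v$ when $v$ lies to the north-east of $u$. If moreover no point $w$ of the plot satisfies $u<w<v$, then $v$ *covers* $u$, and we write $u\lessdot v$. The *Hasse graph* $G_\pi$ has the points as vertices and the covering pairs as undirected edges. The orders obtained from permutations are exactly those of dimension at most two [8].

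Bousquet-Mélou and Butler [4] proved that $G_\pi$ is a forest if and only if the Schubert variety indexed by $\pi$ is locally factorial. They ended by asking which unlabelled graphs are of the form $G_\pi$. They observed that all forests occur, that triangles never do, and that a computer search excludes the cube. Our result determines the complexity of their question.

**Theorem 1.** *For every $g\ge3$ there is a constant $\Delta$ such that the following problem is NP-complete: given a bipartite graph $G$ of girth at least $g$ and maximum degree at most $\Delta$, decide whether $G$ is isomorphic to $G_\pi$ for some permutation $\pi$.*

The problem is in NP for arbitrary graphs, since $\pi$ and an isomorphism form a certificate. In the other direction, the theorem excludes a characterization by efficiently verifiable obstructions.

**Corollary 2.** *Unless* NP = coNP, *there is no system of polynomial-time checkable certificates for the property of not being the Hasse graph of a permutation.*

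The question of [4] is the two-dimensional case of Ore's problem [15] of characterizing cover graphs. With no restriction on the dimension, recognition is NP-complete, by work of Nešetřil and Rödl [14] and of Brightwell [5]. It remains so for orders with a least and a greatest element [3], even on cubic graphs [7]. These results do not control the dimension. The hardness in Theorem 1 has a different origin, because every bipartite graph is the cover graph of some order.

If the order itself is given, dimension two can be tested in polynomial time, whereas testing dimension three is NP-complete [16]. Thus the difficulty here lies in choosing the directions of the edges. The graphs $G_\pi$ were already known to have unbounded chromatic number [12], but to our knowledge the complexity of recognizing them was open.

**Remark.** We borrow three ideas. The description of bipolar orientations by their angles is classical [6, 9]. The splitting of faces in Section 3.3 comes from upward planarity testing [2]. The logical layout of our reduction resembles the AND/OR graphs of Hearn and Demaine [10]. The new ingredient is the *gate*, a five-edge graph that is forced to cross itself and thereby imposes a disjunction on the surrounding face.

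In Section 2 we translate the problem, for a suitable family of graphs, into one about marked angles. In Section 3 we encode planar satisfiability by such markings and prove Theorem 1. Section 4 contains comments and open questions.

## 2. Hasse graphs and markings

A *realization* of a graph $G$ is a placement of its vertices in the plane, no two on a horizontal or vertical line, for which the edges are exactly the covering pairs. Clearly $G$ has a realization if and only if it is isomorphic to some $G_\pi$.

In a realization we draw each edge as a segment and direct it upwards. Then $u<v$ if and only if there is a directed path from $u$ to $v$. The rectangle spanned by an edge contains no other vertex. Hence two edges can meet only at a common end or in a proper crossing.

### 2.1. Crossings and bundles

**Lemma 3.** *If the edge $a\lessdot b$ is crossed, then $a$ has at least two upper covers and $b$ has at least two lower covers.*

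*Proof.* Suppose that it crosses $c\lessdot d$ at the point $z$. Then $a<z<d$. A directed path from $a$ to $d$ cannot pass through $b$, since $c<z<b<d$ would contradict $c\lessdot d$. This gives a second upper cover of $a$. The other statement is symmetric. ∎

A *bundle* of length $\ell\ge3$ between two vertices consists of $2^{\ell+1}$ internally disjoint paths of length $\ell$ joining them. All interior vertices of these paths are required to have degree 2 in $G$.

**Lemma 4.** *In a realization, every bundle contains a path that is directed from one end to the other.*

*Proof.* Suppose not, and call the ends $e$ and $e'$. Three paths $P_1,P_2,P_3$ of the bundle have the same sequence of edge directions. Permuting them is therefore an automorphism of the order. Let $a_i$ be the first vertex of $P_i$, starting from $e$, at which the direction changes. After a half-turn of the plane if necessary, $a_i$ is a maximal element and $e<a_i$.

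We claim that there are an end $u<a_1$ and a neighbour $y_1$ of $a_1$, interior to $P_1$, such that $u\not<y_1$.

If $a_1$ is adjacent to an end, take this end as $u$ and the other neighbour as $y_1$. The latter is interior because $\ell\ge3$, and two lower covers of $a_1$ are incomparable.

Otherwise, let $u$ be maximal among the ends that lie below $a_1$. If both neighbours of $a_1$ were above $u$, the directed paths from $u$ to them would enter $P_1$ through $e$ and $e'$ respectively. Then $u\le e<a_1$ and $u\le e'<a_1$, so that $e=u=e'$. This is absurd, and the claim follows.

Let $y_i$ be the vertex of $P_i$ corresponding to $y_1$. Since $y_i\lessdot a_i$ and $u<a_i$, we have $y_i\not<u$. We also have $y_i\not<a_j$ for $j\ne i$. Indeed, a directed path from $y_i$ to $a_j$ would pass through an end, and by symmetry this end would lie strictly between $y_i$ and $a_i$.

It follows that $\{u,y_1,y_2,y_3\}$ is an antichain. Two of the $y_i$ lie on the same side of $u$, so we may assume that $y_2$ lies between $y_1$ and $u$ in both coordinates. As $a_1$ is above both $y_1$ and $u$, it is above $y_2$, a contradiction. ∎

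Given a realization, keep one directed path in each bundle and delete the interior vertices of the others. A directed path between remaining vertices can always be rerouted along the kept paths. Hence the remaining points realize the remaining graph. We call this the *pruned* realization. By Lemma 3, no edge of a kept path is crossed.

### 2.2. Frameworks

A *framework* is a simple 3-connected plane graph $S$ in which some faces are declared to be pins and some to be gates.

- A *pin* is a triangular face with one distinguished vertex, its *tip*.
- A *gate* is a face with four distinguished vertices, its *corners*. They cut its boundary into four *sides*, each of which has one or two interior vertices. Distinct gates have no vertex in common.

We build a graph $G(S)$ as follows. Call all edges of $S$ *thick*.

1. In each pin $vww'$ with tip $v$, add vertices $m,m'$, thick edges $wm$, $mm'$, $m'w'$, and *thin* edges $vm$, $vm'$.
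2. In each gate with corners $c_1,c_2,c_3,c_4$ in cyclic order, add vertices $\alpha,\beta$ and thin edges
$$\alpha\beta,\quad \alpha c_1,\quad \alpha c_3,\quad \beta c_2,\quad \beta c_4 .$$
3. Replace every thick edge by a bundle.

The lengths of the bundles are arbitrary for now.

To see how a gate is drawn, take $\pi=1\ 5\ 8\ 2\ 4\ 9\ 6\ 3\ 7\ 10$ and name the points by their values. Then $G_\pi$ consists of the octagon $1,5,8,9,10,7,3,2$, with corners $5,9,7,2$, together with $\alpha=6$ and $\beta=4$. The edges $5\lessdot6$ and $4\lessdot9$ cross, which forces $5<9$. The directed side $5,8,9$ prevents this pair from being an edge.

An *angle* of a plane graph is an occurrence of a vertex on the boundary walk of a face. A *marking* is a set of angles. The marked angles will be those at which edges switch between incoming and outgoing.

### 2.3. From a realization to a marking

**Proposition 5.** *If $G(S)$ has a realization, then $S$ has a marking with the following properties:*

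- **(A1)** *every vertex has at most two marks;*
- **(A2)** *every triangular face has a marked angle, and every pin is marked at its tip;*
- **(A3)** *every gate, with at most one exception, has a side whose interior vertices are all marked in that gate.*

*Proof.* Work in the pruned realization. The kept paths are not crossed, so they form a plane drawing of $S$. By Whitney's theorem its faces are bounded by the same cycles as those of $S$.

The part added to a pin or a gate is connected, so it lies within a single face of this drawing. That face contains the three vertices of the pin, or the four corners of the gate. Two faces of a 3-connected plane graph share at most two vertices. Hence each added part lies in its intended face.

Mark the angle at $v$ in the face $f$ if the closure of $f$ contains both an edge entering $v$ and an edge leaving $v$. Entering edges lie to the south-west of $v$, and leaving edges to the north-east. There are thus at most two switches around $v$, which gives (A1).

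The three vertices of a triangular face are pairwise comparable, and the middle one is marked. In a pin, $m$ and $m'$ are comparable and both are adjacent to the tip. They cannot both be upper covers or both be lower covers of the tip, so the tip is marked. This gives (A2).

At most one gate is the unbounded face. Let $F$ be any other gate. We prove (A3) by showing that one of its sides is a directed path.

*The crossing.* Exchanging names if necessary, assume that $\beta\lessdot\alpha$. The paths $c_1\alpha c_3$ and $c_2\beta c_4$ have interlaced ends, so they cross. Say that $\alpha p$ crosses $\beta q$ at the point $z$. Here $p$ and $q$ are consecutive corners, joined by a side $\sigma$.

If $\alpha<z$, then $z<\beta$ is impossible, so $z<q$. This gives $\beta<\alpha<q$, although $\beta q$ is an edge. Hence $z<\alpha$, and by symmetry $\beta<z$. We have found that
$$p<z<\alpha\qquad\text{and}\qquad \beta<z<q .$$

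The ray going north-east from $\alpha$ meets the boundary of $F$. The upper end of an edge that it meets lies above $\alpha$, so $\alpha$ is not maximal. Its third edge therefore goes up: $\alpha\lessdot q'$, where $q'$ is the corner opposite to $p$.

*The side $\sigma$ lies between $p$ and $q$.* Since $p<q$, there is a directed path $Q$ from $p$ to $q$. It avoids $\alpha$ because $\beta\lessdot q$, and it avoids $\beta$ because $p\lessdot\alpha$. Hence it avoids the interior of $F$.

Let $Z$ be the broken line from $p$ through $z$ to $q$. Then $Q\cup Z$ is a simple closed curve in the rectangle $R$ spanned by $p$ and $q$. The line $Z$ cuts $F$ into two regions: one, $F_1$, bounded by $Z$ and $\sigma$, and another with $q'$ on its boundary. One of these regions is inside $Q\cup Z$, and hence inside $R$. But $q'\notin R$, as otherwise $\beta<\alpha<q'<q$. So $F_1\subset R$, and every interior vertex $l$ of $\sigma$ satisfies $p<l<q$.

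*The side $\sigma$ is directed.* This is now clear if $\sigma$ has one interior vertex. Otherwise let $\sigma$ be $p,l_1,l_2,q$, and suppose that $l_2<l_1$. The local extrema of the function $x+y$ along the boundary of the polygon $F_1$ are $p,l_1,l_2,q$.

In a simple polygon, the convex local extrema outnumber the reflex ones by two. Both $p$ and $q$ are convex, so one of $l_1,l_2$ is reflex. By symmetry, say it is $l_1$. Then every edge leaving $l_1$ starts into $F_1$. Such an edge exists, because $l_1<q$. This is a contradiction, since the corners are the only vertices of $S$ with an edge into $F$. ∎

### 2.4. From a marking to a realization

Let $S^+$ be obtained from $S$ by placing in each gate a new vertex, its *hub*, joined to the four corners. This divides the gate into four *cells*, one for each side. A marking of $S^+$ is *good* if:

- **(B1)** every face has exactly two unmarked angles;
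- **(B2)** two adjacent vertices $s,t$ of $S$ have no marks, and every other vertex has exactly two;
- **(B3)** every pin is marked at its tip;
- **(B4)** every gate has an *open* side. This means that the cell of this side is unmarked at its two corners, while each of the two neighbouring cells is marked at its two corners and unmarked at the hub.

We use the following classical theorem [1, 11]. *If a plane acyclic digraph has a single source and a single sink, and they lie on a common face, then its reachability order has dimension at most two.*

**Proposition 6.** *If $S^+$ has a good marking, then $G(S)$ has a realization.*

*Proof.* Direct the edges of $S^+$ so that an angle is marked exactly when one of its edges enters the vertex and the other leaves it. This rule is consistent around each vertex, where the number of marked angles is even. It is consistent around each face, where the number of unmarked angles is even. By planarity it is therefore consistent globally.

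The orientation is acyclic. Indeed, a directed cycle avoids $s$ and $t$. These vertices are adjacent, so they lie on the same side of it, and we call the other side its inside. Take a directed cycle with the fewest faces inside. By (B1) its inside is not a single face, so it contains an edge. Every vertex inside has both an entering and a leaving edge. Extending our edge forwards and backwards thus produces a directed cycle with fewer faces inside, a contradiction.

By (B2) we may assume that $s$ is the only source and $t$ the only sink. By (B1), each face is bounded by two directed paths.

Consider a gate with hub $z$. Its open side is a directed path, say from $p$ to $q$. Let $p'$ be the other corner next to $p$, and $q'$ the other corner next to $q$. By (B4), the edges at the hub are
$$p\to z,\qquad p'\to z,\qquad z\to q,\qquad z\to q'.$$

There is no directed path from $p$ to $p'$. To see this, note that the cell containing $p$ and $p'$ has sink $z$, and that its source $b$ is an interior vertex of its side. Follow a directed path from $s$ to $b$, cross the cell to $z$, follow a directed path from $z$ to $t$, and return along the edge $st$. This simple closed curve separates $p$ from $p'$. A directed path from $p$ to $p'$ would meet it at a vertex from which $b$ is reachable, or at a vertex reachable from $z$. Either case creates a directed cycle. By symmetry, there is no directed path from $q'$ to $q$.

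We now modify the digraph in three ways.

1. In each gate, subdivide two edges to get $p'\to\beta\to z$ and $z\to\alpha\to q'$. We choose the names so that $\alpha$ is the vertex of $G(S)$ adjacent to $p$ and $q'$.
2. In each pin we have $w\to v\to w'$ by (B3), up to exchanging $w$ and $w'$. Add $w\to m\to m'\to w'$ and $m\to v\to m'$.
3. Replace each thick edge by a bundle of directed paths.

The result is still plane and acyclic, with its only source and sink on a common face. Its reachability order has dimension at most two. So does the suborder $P$ obtained by deleting the hubs. It remains to check that the cover graph of $P$ is $G(S)$.

A cover of $P$ must come from an edge, or from a path of length two through a hub. In the second case it is one of
$$(p,\alpha),\qquad(\beta,q),\qquad(\beta,\alpha),\qquad(p,q).$$
The pair $(p,q)$ is not a cover, because the open side is directed. Thus every cover is an edge of $G(S)$.

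Conversely, every edge of $G(S)$ is a cover:

- Each bundle edge, and each of $p'\to\beta$ and $\alpha\to q'$, is the only edge leaving its tail or the only edge entering its head.
- The other edges leaving $m$ lead to $m'$, which is above $v$. Hence $m\lessdot v$, and symmetrically $v\lessdot m'$.
- The only directed path from $\beta$ to $\alpha$ is $\beta\to z\to\alpha$.
- A directed path from $p$ to $\alpha$ other than $p\to z\to\alpha$ would pass through $p'$, which we have excluded. Hence $p\lessdot\alpha$, and symmetrically $\beta\lessdot q$.

Placing each element of $P$ at its pair of ranks in two linear extensions with intersection $P$ gives a realization of $G(S)$. ∎

## 3. The reduction

We use Lichtenstein's theorem [13]: *satisfiability is NP-complete for formulas in conjunctive normal form with at most three literals per clause whose variable–clause incidence graph is planar.* From such a formula we construct a framework.

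### 3.1. Preparing the formula

Let $\varphi$ be an instance. After the usual simplifications, each clause involves two or three distinct variables and each variable occurs at least twice.

Take two disjoint copies of $\varphi$; this will absorb the exception in (A3). While the incidence graph is disconnected, choose variables $x,x'$ lying on a common face but in different components. Add the clauses $x\vee y$ and $x'\vee y$, where $y$ is a new variable.

Next, replace each variable having $k$ occurrences by $k$ variables $x_1,\dots,x_k$, one per occurrence, numbered in cyclic order around it. Add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $k$.

The resulting formula $\psi$ is satisfiable if and only if $\varphi$ is. Its incidence graph is plane and connected. Each variable occurs twice with one sign and once with the other. Moreover $\psi$ contains two subformulas $\psi_1,\psi_2$ with no common variable, each satisfiable only if $\varphi$ is. They consist of the clauses of one copy of $\varphi$ and the cycles of clauses added for its variables.

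Subdivide each edge of the incidence graph by a node, called a *relay*. Denote the resulting plane graph by $\Gamma$, and call its edges *links*.

### 3.2. Gates, wires and pins

We use two kinds of gates. In both, the boundary cycle is
$$b,\ p,\ L,\ q,\ a,\ q',\ r,\ p',$$
the corners are $p,q,q',p'$, and $L$ stands for one vertex $l$ or two vertices $l_1,l_2$. Each vertex other than a corner is either a *port* or *blocked*. Each port has a *partner*, which is a corner adjacent to it.

- In a *two-way gate*, the ports are $r$ and the vertices of $L$, while $a$ and $b$ are blocked. The partner of $l$, and that of $r$, may be either adjacent corner. A set of ports is *admissible* if it contains $r$ or all of $L$.
- In a *three-way gate*, $L=l$ and only $b$ is blocked. The ports $l,a,r$ have partners $p,q',q'$ respectively. A set of ports is *admissible* if it has exactly one element.

Every corner has *weight* 1, except that $q'$ has weight 0 in a three-way gate.

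**Lemma 7.** *Let $A$ be an admissible set of ports of a gate. The four cells can be marked so that (B1) and (B4) hold there, the hub has two marks, and the other marks are distributed as follows:*

- *each port in $A$ has one mark, while the other ports and the blocked vertices have none;*
- *the number of marks of a corner is its weight plus the number of ports outside $A$ of which it is the partner.*

*Proof.* Suppose first that the gate is three-way and $A=\{a\}$. Mark both corners in the cell of $l$ and in the cell of $r$. Mark the hub and $a$ in the cell of $a$, and the hub and $p$ in the cell of $b$. The side of $a$ is then open.

In all other cases, mark both corners in the cell of $a$ and in the cell of $b$. In the cells of $L$ and $r$, mark the hub, the ports in $A$, and the partners of the ports not in $A$. One of these two sides has all its ports in $A$, and it is open. In each case the stated numbers of marks can be read off. ∎

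Replace each node of $\Gamma$ by a gate having one port for each incident link, in the same cyclic order:

- a clause with three literals becomes a three-way gate;
- a clause with two literals, or a relay, becomes a two-way gate with $L=l$;
- a variable becomes a two-way gate in which $l_1,l_2$ correspond to its two occurrences of equal sign, and $r$ to the third.

Every link has a relay at exactly one end. Fix the partners in the other gates first. Then choose those in the relays so that, for each link, the partners of its two ports lie on the same side of it.

A *wire* from $v_0$ to $v_k$, where $k\ge2$, is a chain of triangular faces $v_{i-1}v_iy_i$ for $1\le i\le k$. Its *joints* are $v_1,\dots,v_{k-1}$ and its *apexes* are $y_1,\dots,y_k$; all of these are new vertices. Replace each link by two wires running side by side, initially with $k=2$. One joins the two ports and the other joins their partners. By our choice of partners, no wires cross.

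Call a face a *background face* if it is not a gate, a triangle of a wire, or a pin. To *attach a pin* at $v$ is to draw a triangle with tip $v$ and two new *base vertices* in a background face incident to $v$. Attach one pin at every port and every joint. Attach two pins at every blocked vertex and every apex. Choose one pin, and name its base vertices $s$ and $t$.

We obtain a simple connected plane graph $K$ of maximum degree at most 6.

### 3.3. Completing the framework

We give each angle of a background face a *quota* in $\{0,1,2\}$, which is the number of marks that its vertex is still to receive there. Base vertices other than $s$ and $t$ have quota 2. A corner has quota
$$2-(\text{its weight})-(\text{the number of ports of which it is the partner})\ \in\{0,1\}$$
at one of its background angles. All other quotas are 0.

Suppose that we declare exactly one of the two ports of each link to be *active*. Consider the following distribution of marks.

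> **(D)** Each gate gives marks to its boundary vertices as in Lemma 7, with $A$ its set of active ports. Each pin marks its tip. Each wire marks all its joints and one of its ends, using one mark per triangle. For a wire between ports this end is the inactive port. For a wire between partners it is the partner of the active port.

As a count of marks, (D) makes sense whether or not the sets $A$ are admissible. It has two properties, both immediate from the definitions:

- each non-background face of length $n$ gives out $n-2$ marks;
- the marks and quotas of a vertex add up to 2, except at $s$ and $t$, where they add up to 0.

Define the *excess* of a background face of length $n$ as the sum of its quotas minus $n-2$. If $K$ has $V$ vertices, Euler's formula shows that the sum of $(\text{length}-2)$ over all faces is $2V-4$. This is also the total of all marks and quotas. Hence the excesses add up to zero.

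**Lemma 8.** *By lengthening wires, we can make every excess zero in polynomial time.*

*Proof.* Let a wire separate the background faces $f$ and $f'$. Insert one more triangle in it, and draw the new apex and the three new pins on the side of $f$. The length of $f$ increases by 11 and its quotas by 12, while the length of $f'$ increases by 1. Thus one unit of excess moves from $f'$ to $f$.

Any two background faces are connected by a sequence of such moves across wires. We can therefore cancel the excesses along a spanning tree, starting from its leaves. The initial excesses are linear in the size of $\psi$, so quadratically many moves suffice. ∎

From now on, all excesses are zero.

**Lemma 9.** *The background faces of $K$ can be subdivided, in polynomial time, to give a framework $S$ whose maximum degree is bounded by an absolute constant. The new faces can be marked so that each has exactly two unmarked angles, each new vertex has two marks, and each vertex of $K$ receives the sum of its quotas.*

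*Proof.* We use two operations on a face whose excess is zero.

*Collars.* Let the boundary walk be $v_1,\dots,v_n$, with quotas $d_1,\dots,d_n$. Draw a new cycle $u_1,\dots,u_n$ in the face, and add the edges $v_iu_i$. Mark $d_i$ of the two new angles at $v_i$. In each of the two quadrilaterals containing $v_iu_i$, mark $u_i$ if and only if $v_i$ is unmarked.

Every quadrilateral then has two marks, and $u_i$ has $2-d_i$ marks. Give $u_i$ the quota $d_i$ in the inner face. This face again has excess zero, and it is bounded by a cycle.

*Splitting.* Suppose that the face is bounded by a cycle and has a quota 2. Zero excess means that the quotas 0 outnumber the quotas 2 by two. Ignoring the quotas 1, we can therefore find three consecutive quotas $2,0,0$. Join the first and third of these vertices by a new path of length two. Divide their quotas as $2=1+1$ and $0=0+0$, and give the middle vertex of the path quota 1 on each side. Both resulting faces have excess zero, and together they have one fewer quota 2.

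Put a collar in each background face. As long as some inner face has a quota 2, split it and put a collar in both parts. At the end, each inner face has two quotas 0 and all its other quotas are 1; mark the angles with quota 1. There are polynomially many splits, and each increases the total length of the inner faces by 4. So the process takes polynomial time.

Finally, place a new vertex in each quadrilateral of each collar, and join it to the four vertices. Each of the two marked vertices passes its mark to the triangle that follows it clockwise. The new vertex is marked in the other two triangles.

The resulting graph $S$ is simple, and all its faces are bounded by cycles. Its non-triangular faces are gates or inner faces of the last collars. Their boundaries have no chords and are pairwise disjoint. Hence two faces of $S$ can meet only in a vertex or an edge, and it follows that $S$ is 3-connected.

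A vertex gains new edges only from one generation of splits and collars after its creation, and from the subdivision of the adjacent quadrilaterals. So the degrees are bounded. ∎

### 3.4. Proof of Theorem 1

Let $S$ be the framework just constructed.

**Proposition 10.** *The graph $G(S)$ has a realization if and only if $\varphi$ is satisfiable.*

*Proof.* Suppose that $\varphi$ is satisfiable, and fix a satisfying assignment of $\psi$. In each clause gate, activate the port of exactly one true literal. In each variable gate, activate the ports of the occurrences that are false. In each relay, activate a port exactly when the port at the other end of its link is inactive.

The active sets are admissible. This is clear for clauses. For a variable, the false occurrences form either $L$ or $\{r\}$. A relay could lack an active port only if its literal were both chosen by the clause and false.

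Combine (D), realized in the gates by Lemma 7, with the marks of Lemma 9. This is a good marking of $S^+$, so $G(S)$ has a realization by Proposition 6.

Conversely, suppose that $G(S)$ has a realization, and take a marking as in Proposition 5. Call a port *active* if it is marked in its gate.

The two ports of a link cannot both be active. If they were, each would have one mark from its gate and one from its pin. By (A1), neither could be marked in the wire between them. The apexes of this wire already have two marks from their pins, and each joint has one. Thus the $k$ triangles of the wire would contain at most $k-1$ marks, contradicting (A2).

A blocked vertex has two marks from its pins, so it is unmarked in its gate. By (A3), every gate but at most one therefore has a side whose interior vertices are all active ports.

The gates for the variables, clauses and occurrences of $\psi_1$ are distinct from those of $\psi_2$. We may thus assume that none of the former is the exception. For each variable of $\psi_1$, the ports of its positive occurrences are all active, or those of its negative occurrences are. Set the variable to true in the second case, and to false otherwise. Then every false occurrence has an active port in its variable gate.

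Each clause of $\psi_1$ has an active port. Follow the corresponding occurrence through its relay. The port of the relay facing the clause is inactive, so its other port is active. Hence the port in the variable gate is inactive, and the occurrence is true. Thus $\psi_1$ is satisfiable, and so is $\varphi$. ∎

It remains to choose the lengths of the bundles. Before the bundles are inserted, the thin edges form a forest. Colour the vertices with two colours so that every thin edge has ends of different colours. Give each bundle length $g$ or $g+1$, taking the even value if its ends have the same colour and the odd value otherwise. Then $G(S)$ is bipartite.

Every cycle of $G(S)$ contains a whole path of some bundle, so the girth is at least $g$. By Lemma 9, the maximum degree is bounded in terms of $g$ alone. For fixed $g$, the whole construction takes polynomial time. Together with Proposition 10 and membership in NP, this proves Theorem 1. ∎

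## 4. Final comments and open questions

### 4.1. The role of crossings

The graphs $G(S)$ are close to being planar. When they have a realization, the proof gives one in which each gate contains a single crossing and no other crossing is needed.

These crossings carry the whole reduction. Conditions (B1)–(B3) only prescribe numbers of marks at vertices and in faces, so on their own they form a bipartite flow problem. The gates add the requirement that *all* interior vertices of *some* side be marked.

### 4.2. Open problems

1. What is the complexity of the problem when the input graph is planar? A realization of a planar graph may have crossings, so this is more than a question about plane drawings.
2. For fixed $d\ge3$, how hard is it to recognize the cover graphs of orders of dimension at most $d$? Our proof does not extend directly, since Lemma 4 and the analysis of the gates both rely on dimension two.
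3. What is the least maximum degree for which the problem is NP-complete? We have not tried to optimize $\Delta$.

Our method says nothing about two enumerative problems raised in [4]: counting permutations by the number of edges of $G_\pi$, and counting those that avoid $1324$.
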